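\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand\labelenumi{\normalfont\textbf{[\arabic{enumi}]}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\topic}[1]{\par\bigskip\noindent{\large\scshape #1}.\ }
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Aff}{\mathsf{AFF}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
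\newcommand{\dd}{\mathsf{d}}

\title{Lie's theorems for groupoids in tangent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\topic{Abstract}
Groupoids in a tangent category differentiate to involution algebroids. We study the converse problem, posed by Burke and MacAdam. Every small tangent category with negatives embeds in its category of tangent modules. We prove that an involution algebroid integrates there to a Lie groupoid if and only if its projection is a submersion. The integration is universal among all groupoids, and it gives an equivalence between submersive involution algebroids and infinitesimal Lie groupoids. No scalars, denominators or solutions of differential equations are used. A Frobenius theorem for tangent categories follows.

We also prove that Lie's third theorem is false for general involution algebroids, even infinitesimally and in characteristic zero. We exhibit an involution algebroid over six-dimensional affine space which does not embed in the algebroid of any groupoid, in any tangent extension of the category of affine schemes. Lie's second theorem and the Frobenius theorem fail in a similar way.

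\tableofcontents

\section{Introduction}
A Lie group describes symmetries that act on a whole space at once. Symmetries that only relate one point to another, such as the holonomy of a foliation, form a Lie groupoid. Differentiation turns a Lie groupoid into a Lie algebroid, and Lie's three theorems say how far this can be undone. The first concerns subobjects, the second concerns morphisms, and the third asks whether \textbf{every algebroid comes from a groupoid}.

For smooth manifolds, the third theorem meets a global obstruction, found by Almeida and Molino~\cite{AM} and determined by Crainic and Fernandes~\cite{CF}. There is no local obstruction, and so no infinitesimal one. It is natural to ask whether infinitesimal integration follows from the formal properties of the tangent bundle alone.

\topic{Differentiation in tangent categories}
Tangent categories~\cite{Ros,CC14} axiomatize those properties, and the differentiation half of Lie theory is well developed in them. Cockett and Schwarz~\cite{CS} constructed the Lie algebra of invariant vector fields of a group object. Lanfranchi~\cite{Lan} made it an internal Lie algebra and obtained a functor $\Lie$. For groupoids, Aintablian and Blohmann~\cite{AB} constructed a bracket on sections, while Burke and MacAdam~\cite{BM} introduced a fully internal structure, the \textbf{involution algebroid}. Involution algebroids in smooth manifolds are exactly Lie algebroids~\cite{Mac}.

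\topic{The integration problem}
Burke and MacAdam set Lie's second and third theorems in tangent categories as a goal for their theory. Lanfranchi calls a tangent category a \emph{Lie tangent category} when $\Lie$ has a left adjoint~\cite[Definition~6.3]{Lan}. For groupoids in locally presentable tangent categories, MacAdam~\cite{Mac} constructed such an adjoint, the \emph{Lie realization}, as a Kan extension.

The existence of an adjoint $\Gamma$ does not say that $\Gamma A$ has algebroid $A$. The colimit defining $\Gamma A$ might identify tangent vectors or create new ones. The content of Lie's theorems is that the unit $A\to\Lie(\Gamma A)$ is invertible.

\topic{Main goal of the paper}
We prove this invertibility under the hypothesis that holds automatically in differential geometry, and we show that it fails without it. A small tangent category $\X$ need not contain any infinitesimal objects, so we work in Garner's category $\widehat\X$ of tangent modules, in which $\X$ is fully embedded~\cite{Gar}. A \textbf{Lie groupoid} is a groupoid whose source map is formally smooth. It is \textbf{infinitesimal} when all its arrows are infinitesimally close to identities (Definition~\ref{def:lie-groupoid}).

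\topic{Lie's theorems}
Theorem~\ref{thm:main} establishes the following for every small tangent category $\X$ with negatives.
\begin{enumerate}
\item An involution algebroid $A$ in $\X$, or in $\widehat\X$, is the algebroid of a Lie groupoid in $\widehat\X$ if and only if it is \textbf{submersive}, that is, its projection $A\to M$ is a submersion.
\item In that case $A$ is the algebroid of an infinitesimal Lie groupoid $\Gamma A$. For every groupoid $H$, each morphism $A\to\Lie(H)$ integrates to a unique morphism $\Gamma A\to H$.
\item Submersive involution algebroids and infinitesimal Lie groupoids form equivalent categories.
\end{enumerate}
Nothing is assumed about the base $M$ or the anchor. As an application, every submersive involutive distribution is the vertical bundle of a submersion (Corollary~\ref{cor:frobenius}).

\topic{A non-integrable algebroid}
Theorem~\ref{thm:counterexample} gives an explicit involution algebroid in affine schemes, over any non-zero ring containing $1/6$, together with a non-zero vector that is killed by every morphism to the algebroid of a groupoid. Enlarging the tangent category does not help. In particular, the unit of the Lie realization need not be monic. The obstruction is the period of a $2$-form on a sphere, as in~\cite{AM,CF}, but here the sphere is infinitesimal. A period on an infinitesimal circle contradicts Lie's second theorem in the same way (Proposition~\ref{prop:lie2-fails}).

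\topic{The method}
The groupoid $\Gamma A$ is given by generators and relations, and the difficulty is to show that the relations do not collapse $A$. We realize its sets of points as fundamental groupoids of spaces of grids. The Yang--Baxter axiom implies that these spaces form a tower of principal fibrations. Their second homotopy groups then vanish by induction, which rules out the collapse. This induction is modelled on the study of Maurer--Cartan spaces by Hinich~\cite{Hin} and Getzler~\cite{Get}. The polynomial forms on simplices that they use are not available here.

\topic{Related work}
For one object, Didry~\cite{Did} built groups out of Lie algebras over arbitrary rings, following Bertram's description of higher tangent groups~\cite{Ber}. Garner announced a Campbell--Baker--Hausdorff construction in tangent categories in the introduction of~\cite{Gar}. With one object, submersivity is automatic and our obstruction cannot occur.

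Formal integration of algebroids is known in algebraic geometry: see Kapranov~\cite[Appendix]{Kap} in characteristic zero, and~\cite{TV,BMN} for derived versions in any characteristic. These results rely on rings of functions. Burke's synthetic second theorem~\cite{Bur} passes from an infinitesimal groupoid to a global one, and so starts where our theorem ends. We make no claim about global integration, or about the representability of $\Gamma A$ in $\X$.

\topic{Conventions}
All tangent categories have negatives, and all additive bundles are bundles of Abelian groups. The structure maps of a tangent category are $p,z,s,l,c$, as in~\cite{Lan}. A \textbf{tangent limit} is a limit preserved by every $\T^n$. Morphisms, and arrows of groupoids, are composed in diagrammatic order. Functions are applied to elements on the left.

\section{Algebroids and groupoids in tangent categories}
In this section, we set up a notation in which iterated tangent bundles can be handled with elements. We then use it to describe involution algebroids and the functor $\Lie$.

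\subsection{Background}
Let $W_n=\N[x_1,\dots,x_n]/(x_ix_j:i\le j)$ and $W=W_1$. Let $\W$ be the category of finite tensor products of these rigs and rig homomorphisms. By Leung's theorem~\cite[Theorem~14.1]{Leu}, a tangent structure extends to a family of functors $\T^V$, functorial in $V\in\W$, with $\T^{W_n}=\T_n$ and $\T^{V\otimes V'}\cong\T^V\T^{V'}$. The maps $p,z,s,l,c$ correspond to $x\mapsto0$, to $\N\to W$, to $x_1,x_2\mapsto x$, to $x\mapsto x_1x_2$, and to the exchange of two variables.

\begin{definition}[{\cite{Gar}, with negatives}]
A \textbf{Weil space} is a functor $M$ from $\W$ to sets such that, for every $V$:
\begin{description}
\item[WS.1] $M(V\otimes W_n)$ is the $n$-fold pullback of $M(V\otimes W)\to M(V)$;
\item[WS.2] The map $\nu\colon W_2\to W\otimes W$, with $x_1\mapsto x_1$ and $x_2\mapsto x_1x_2$, identifies $M(V\otimes W_2)$ with the set of elements of $M(V\otimes W\otimes W)$ whose restriction to $x_1=0$ comes from $M(V)$;
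\item[WS.3] The fibres of $M(V\otimes W)\to M(V)$, which are commutative monoids, are groups.
\end{description}
\end{definition}

Weil spaces form a tangent category $\E$, with $\T^VM=M(V\otimes-)$ and with pointwise limits.

\begin{definition}[\cite{Gar}]
A \textbf{tangent module} $F$ over a small tangent category $\X$ consists of a Weil space $F(C)$ for each object $C$, and a morphism $u^*\colon F(C)\to\T^VF(C')$ for each $u\colon C'\to\T^VC$. The assignment $u\mapsto u^*$ is natural in $V$ and preserves identities. Moreover, $(u'\,\T^{V'}u)^*=u^*\,\T^V(u'^*)$ for $u'\colon C''\to\T^{V'}C'$, up to the symmetry of $V\otimes V'$.
\end{definition}

Tangent modules are the enriched presheaves on $\X$. They form a tangent category $\widehat\X$, in which limits and tangent bundles are computed at each $C$. Garner's embedding theorem~\cite{Gar} states that sending $X$ to the module $(C,V)\mapsto\X(C,\T^VX)$ is a fully faithful strong tangent morphism $\X\to\widehat\X$. By its formula, it preserves tangent limits. We work in $\E$ until Section~\ref{sec:modules}.

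For a finite set $S$, put $W^S=\N[x_i:i\in S]/(x_i^2)$ and $M_S=M(W^S)$. Naming the variables absorbs the canonical flip. For $i\in S$, write $m|_i\in M_{S\sm i}$ for the restriction of $m\in M_S$ to $x_i=0$. This makes $M_S$ a bundle of Abelian groups over $M_{S\sm i}$, with sum $+_i$ and zero $z_i$. For $k\notin S$, write $l_{ik}$ for the substitution $x_i\mapsto x_ix_k$. The sums satisfy the \textbf{interchange law}
\[
(m_1+_im_2)+_j(m_3+_im_4)=(m_1+_jm_3)+_i(m_2+_jm_4).
\]
Every morphism of Weil spaces commutes with these operations. In particular, the sum of a bundle and the composition of a groupoid satisfy an interchange law with each $+_i$. We often suppress variables that only serve as parameters, which amounts to replacing $M$ by some $\T^VM$.

A \textbf{complex} $K$ is a finite family of finite sets, called faces, which is closed under subsets. Let $M_K$ be the set of families $m_S\in M_S$, for $S\in K$, that are compatible with restriction. We identify $S$ with the complex of all its subsets, and $\partial S$ is the complex of its proper subsets. The \textbf{link} of a set $\mu$ is
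\[
K/\mu=\{S:S\cap\mu=\emptyset,\ S\cup\mu\in K\}.
\]
If a complex has no faces, as for $\partial\emptyset$, then $M_K$ is a point. The non-zero monomials of $V\in\W$ form a complex $K$, and $M(V)=M_K$ by \textbf{WS.1}. We call its faces the faces of $V$.

\subsection{Differential bundles and submersions}
A \textbf{differential bundle}~\cite[Definition~2.3]{CC18} is an additive bundle $\pi\colon E\to M$, with zero $\xi$ and sum $+$, together with a lift $\lambda\colon E\to\T E$. On elements, the lift gives maps $\lambda_j\colon E_{S\sm j}\to E_S$ with
\begin{gather*}
\pi\lambda_je=z_j\pi e,\qquad(\lambda_je)|_j=\xi\pi e,\qquad\lambda_i\lambda_je=l_{ij}\lambda_ie,\\
\lambda_j(e+e')=\lambda_je+\lambda_je'=\lambda_je+_j\lambda_je'.
\end{gather*}
Its universal property says that each element over $z_jm$ is uniquely of the form $z_je+\lambda_je'$. A bundle morphism is \textbf{linear} if it commutes with the lifts, and it is then additive~\cite[Proposition~2.16]{CC18}.

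We write $E_K(m)$ for the Abelian group of elements of $E_K$ over the restriction of $m$ to $K$. For $o\in M_\emptyset$ we put $E_o=E_\emptyset(o)$, and we write $\T_oM$ when $E=\T M$. Given $m\in M_S$ and $j\in S$, define
\[
\eps_j\colon E_{S\sm j}(m)\to E_S(m),\qquad\eps_je=\lambda_je+_j\xi m.
\]
This operator plays the role of multiplication by $x_j$.

\begin{lemma}\label{lem:eps}
The operators $\eps_j$ commute with linear morphisms and with substitutions in the other variables. Furthermore:
\begin{enumerate}
\item $\eps_j$ is an injective homomorphism, whose image is the kernel of $E_S(m)\to E_{S\sm j}(m)$;
\item $w+\eps_je=w+_j(z_j(w|_j)+\lambda_je)$, and hence $(w+\eps_je)+_j(w'+\eps_je')=(w+_jw')+\eps_j(e+e')$;
\item For the tangent bundle, $m+_i\eps_jv=m+_j\eps_iv$ whenever $v\in(\T M)_{S\sm\{i,j\}}(m)$;
\item $\eps_i\eps_j=\eps_j\eps_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
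The first sentence follows from the definition, and additivity follows by interchange. If $w\in E_S(m)$ restricts to zero, then $w-_j\xi m$ lies over $z_j(m|_j)$ and restricts to zero. Thus it is $\lambda_je$ for a unique $e$, which proves \textbf{[1]}. For \textbf{[2]}, write $w=w+_jz_j(w|_j)$ and interchange $+$ with $+_j$.

Now regard $M_S$ as the tangent bundle in the variable $i$. Its sum is $+_i$, and its lift sends $v$ to an element $lv$ which is symmetric in $i$ and $j$. So \textbf{[2]} reads $m+_i\eps_jv=m+_j(z_j(m|_j)+_ilv)$, which is \textbf{[3]}. Finally,
\[
\eps_i\eps_je=\lambda_i\big(\lambda_je+_j\xi(m|_i)\big)+_i\xi m=\big(l_{ij}\lambda_ie+_jz_i\xi(m|_i)\big)+_i\xi m.
\]
This is $\xi m+_i\eps_j(\lambda e)$, where $\eps_j$ now refers to the tangent bundle of $E$. By \textbf{[3]}, it is symmetric in $i$ and $j$.
\end{proof}

Let $\eps_J$ be the composite of the $\eps_j$ for $j\in J$. By induction, $\eps_J$ identifies $E_{S\sm J}(m)$ with the group of those $w\in E_S(m)$ such that $w|_j=0$ for all $j\in J$. In particular, with $o=m_\emptyset$, we have an exact sequence
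\begin{equation}\label{eq:exact}
0\longrightarrow E_o\xrightarrow{\ \eps_S\ }E_S(m)\longrightarrow E_{\partial S}(m).
\end{equation}
For $I\ne\emptyset$, $m\in M_I$ and $v\in\T_oM$, put
\[
m\dotplus v=m+_i\eps_{I\sm i}v.
\]
By Lemma~\ref{lem:eps}, this does not depend on $i\in I$. By~\eqref{eq:exact} for the tangent bundle, it is a free action of $\T_oM$, whose orbits are the non-empty fibres of $M_I\to M_{\partial I}$ over $o$. For $|I|=2$, this is the strong sum of~\cite{KL}.

\begin{definition}
A morphism $X\to Y$ of Weil spaces is a \textbf{submersion} if $X_S\to X_{S\sm i}\times_{Y_{S\sm i}}Y_S$ is surjective whenever $i\in S$. It is \textbf{formally smooth} if $X_S\to X_{\partial S}\times_{Y_{\partial S}}Y_S$ is surjective whenever $S\neq\emptyset$. A morphism of $\widehat\X$, and so of $\X$, has one of these properties if it has it at every object $C$.
\end{definition}

This notion of submersion follows~\cite{Mac}. For instance, a morphism of $\X$ is a submersion if $X\times_Y\T Y$ is a tangent pullback and $\T X\to X\times_Y\T Y$ has a section. Any connection provides such a section.

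\begin{lemma}\label{lem:extension}
If the projection of a differential bundle $E$ is a submersion, then $E_K(m)\to E_{K'}(m)$ is surjective for all complexes $K'\subseteq K$ and all $m\in M_K$.
\end{lemma}
\begin{proof}
Adding one face at a time, we reduce to $\partial S\subseteq S$, with $S=\{1,\dots,n\}$. Suppose that a family in $E_{\partial S}(m)$ vanishes on $x_j=0$ for each $j\in J=\{1,\dots,k-1\}$. Its component on $x_k=0$ is then $\eps_Je$, for some $e\in E_{S\sm(J\cup k)}(m)$. Extend $e$ to $\tilde e\in E_{S\sm J}(m)$ and subtract the restriction of $\eps_J\tilde e$. The new family also vanishes on $x_k=0$. After $n$ steps it is zero.
\end{proof}

\subsection{Involution algebroids}
Let $\pi\colon A\to M$ be a differential bundle and let $\rho\colon A\to\T M$ be a linear morphism over $M$, called the \textbf{anchor}. We write $\rho_i\colon A_{S\sm i}\to M_S$ when the new variable is named $i$. Consider the pullbacks
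\begin{align*}
L&=\{(a,w):a\in A_\emptyset,\ w\in A_{\{i\}},\ \pi w=\rho_ia\},\\
L_2&=\{(a,w,u):(a,w)\in L,\ u\in A_{\{i,j\}},\ \pi u=\rho_jw\}.
\end{align*}
In a general tangent category, they are required to exist as tangent limits.

\begin{definition}[\cite{BM,Mac}]
An \textbf{involution algebroid} is such a bundle equipped with a morphism $\sigma\colon L\to L$. Writing $\sigma(a,w)=(b,w')$, where the variable of $w'$ is named $j$, we require:
\begin{description}
\item[INV.1] $\sigma\sigma=\id$ and $b=w|_i$;
\item[INV.2] $\sigma$ is linear from the bundle $(a,w)\mapsto w|_i$ to the bundle $(b,w')\mapsto b$, that is,
\[\sigma(\lambda_ka,l_{ik}w)=(z_kb,\lambda_kw');\]
\item[INV.3] $\sigma(0,\lambda_ie)=(0,\lambda_je)$;
\item[INV.4] $\rho_jw=\rho_iw'$;
\item[INV.5] The Yang--Baxter equation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ holds on $L_2$. Here $\sigma_1$ applies $\sigma$ to the first two entries, and $\sigma_2$ applies it to the last two, with the variable of the middle entry as a parameter.
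\end{description}
A morphism of involution algebroids is a linear bundle morphism, over any map of bases, that commutes with $\rho$ and $\sigma$. We call $A$ \textbf{submersive} if $\pi$ is a submersion.
\end{definition}

Without named variables, $\sigma_1=\sigma\times c$ and $\sigma_2=\id\times\T\sigma$. Since linear morphisms are additive, $\sigma(a,w)=(b,w')$ and $\sigma(\bar a,\bar w)=(\bar b,\bar w')$ imply
\begin{equation}\label{eq:additive}
\begin{aligned}
\sigma(a+\bar a,w+_i\bar w)&=(b,w'+\bar w')&&\text{if }b=\bar b,\\
\sigma(a,w+\bar w)&=(b+\bar b,w'+_j\bar w')&&\text{if }a=\bar a.
\end{aligned}
\end{equation}
Preservation of zero reads $\sigma(0,z_ib)=(b,\xi\rho_jb)$.

\begin{lemma}\label{lem:sigma-eps}
If $\sigma(a,w)=(b,w')$, then $\sigma(a,w+\eps_ie)=(b,w'+\eps_je)$.
\end{lemma}
\begin{proof}
By \textbf{INV.3} and the second line of~\eqref{eq:additive},
\[
\sigma(0,z_ib+\lambda_ie)=(b,\xi\rho_jb+_j\lambda_je)=(b,\eps_je).
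\]
Add this to $\sigma(a,w)=(b,w')$ using the first line, and apply Lemma~\ref{lem:eps}\textbf{[2]}.
\end{proof}

\subsection{The algebroid of a groupoid}
Let $H$ be a groupoid in $\E$ with objects $M$. We recall its algebroid $A=\Lie(H)$ from~\cite{BM}. An element of $A(V)$ over $m$ is an arrow in $H(V\otimes W)$ which has source $zm$ and restricts to the identity $1_m$. The sum and the lift are those of $\T H$, and the anchor is the target map. For $a\in A_{S\sm i}$, let $a^i\in H_S$ be this arrow, with its tangent variable named $i$.

An arrow $g\in H_{\{i,j\}}$ with constant source, and with $g_\emptyset$ an identity, factors uniquely as $z_j(a^i)\cdot w^j$ with $(a,w)\in L$. Indeed, $a^i=g|_j$. The involution compares the two orders of factorization:
\begin{equation}\label{eq:sigma-groupoid}
\sigma(a,w)=(b,w')\quad\Longleftrightarrow\quad z_j(a^i)\cdot w^j=z_i(b^j)\cdot w'^{\,i}.
\end{equation}
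Axioms \textbf{INV.1}, \textbf{INV.2} and \textbf{INV.4} follow by applying restriction, $l_{ik}$ and the target map to this equation. Axiom \textbf{INV.3} is the symmetry of $l$. Both sides of \textbf{INV.5} reverse the order of factorization of an arrow in three variables.

The same definition applies in any tangent category to a \textbf{differentiable} groupoid. By this we mean that the objects of composable arrows, and $A$, $L$ and $L_2$, exist as tangent limits. In $\E$ and in $\widehat\X$ every groupoid is differentiable, and $\Lie(\T^VH)=\T^V\Lie(H)$.

\begin{definition}\label{def:lie-groupoid}
A groupoid in $\E$ or $\widehat\X$ is a \textbf{Lie groupoid} if its source map is formally smooth. The subgroupoid $H^{\inf}$ of a groupoid $H$ consists of the arrows whose restriction along $V\to\N$ is an identity. We call $H$ \textbf{infinitesimal} if $H^{\inf}=H$.
\end{definition}

Note that $\Lie(H^{\inf})=\Lie(H)$.

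\begin{lemma}\label{lem:necessary}
The algebroid of a Lie groupoid is submersive.
\end{lemma}
\begin{proof}
Take $m\in M_S$, $a\in A_{S\sm j}(m)$ and $i\notin S$. The arrow $1_m$ on $x_i=0$ and the arrow $a^i$ on $x_j=0$ agree on $x_i=x_j=0$. Their sources are restrictions of $z_im$. Adding one face at a time, we extend them to an arrow of $H_{S\cup i}$ with source $z_im$. This is an element of $A_S(m)$ extending $a$.
\end{proof}

\section{The flat squares of an algebroid}
We now extract generators and relations for a groupoid from an involution algebroid $A$ in $\E$. In this section, $A$ need not be submersive.

\subsection{Edges and squares}
Fix a complex $K$ with at least one face. An \textbf{$i$-edge} over $K$ is a pair $(m,a)$ with $m\in M_K$ and $a\in A_{K/i}(m)$. Its source is $m$. Its target $m+_i\rho a$ has component $m_S+_i\rho_ia_{S\sm i}$ if $i\in S$, and $m_S$ otherwise. The $i$-edges form a groupoid, with composition
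\[
(m,a)\,(m+_i\rho a,\bar a)=(m,a+\bar a).
\]
We often denote an edge by its second entry.

\begin{definition}
Let $i\ne j$. Consider an $i$-edge $a$ and a $j$-edge $b$ with source $m$, a $j$-edge $b'$ starting at the target of $a$, and an $i$-edge $a'$ starting at the target of $b$. They form a \textbf{flat square} if, for every $S\in K$:
\begin{description}
\item[FS.1] $a_{S\sm i}=a'_{S\sm i}$ if $i\in S$ and $j\notin S$, and $b_{S\sm j}=b'_{S\sm j}$ if $j\in S$ and $i\notin S$;
\item[FS.2] If $i,j\in S$, then
\[
\sigma\big(a_{S\sm\{i,j\}},\ b'_{S\sm j}-_ib_{S\sm j}\big)=\big(b_{S\sm\{i,j\}},\ a'_{S\sm i}-_ja_{S\sm i}\big).
\]
\end{description}
\end{definition}

The differences exist by \textbf{FS.1}. Both pairs belong to $L$, because the source of $b'$ is $m+_i\rho a$ and the source of $a'$ is $m+_j\rho b$. When $S$ is fixed, we abbreviate \textbf{FS.2} to $\sigma(a_0,w)=(b_0,w')$, so that $b'=b+_iw$ and $a'=a+_jw'$.

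\begin{lemma}\label{lem:squares}
Flatness is symmetric in $i$ and $j$. Furthermore:
\begin{enumerate}
\item In a flat square, $a'$ and $b'$ have the same target;
\item A square with $a=a'=0$ and $b=b'$ is flat, and two flat squares paste along a common side to a flat square;
\item Over a face $S$ containing $i$ and $j$, the edges $a=\eps_je$, $b=\eps_ie$, $a'=0$ and $b'=0$ form a flat square.
\end{enumerate}
\end{lemma}
\begin{proof}
Symmetry is \textbf{INV.1}. On a face which misses $i$ or $j$, \textbf{[1]} follows from \textbf{FS.1}. On the other faces, the two targets are
\[
(m+_i\rho_ia)+_j(\rho_jb+_i\rho_jw)\qquad\text{and}\qquad(m+_j\rho_jb)+_i(\rho_ia+_j\rho_iw').
\]
They agree by \textbf{INV.4} and interchange.

The first claim of \textbf{[2]} says that $\sigma$ preserves zero. For the second, paste a square with $i$-edges $\bar a,\bar a'$ and $j$-edges $b',b''$ to the given one. Then
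\[
b''-_ib=(b'-_ib)+_i(b''-_ib'),\qquad(a'+\bar a')-_j(a+\bar a)=(a'-_ja)+(\bar a'-_j\bar a),
\]
so~\eqref{eq:additive} applies. In \textbf{[3]} we have $a_0=b_0=0$, $w=\lambda_i(-e)$ and $w'=\lambda_j(-e)$, so \textbf{INV.3} applies.
\end{proof}

The next lemma shows that these relations hold in every integration.

\begin{lemma}\label{lem:in-groupoid}
Let $A=\Lie(H)$. For an $i$-edge, let $\exp_i(m,a)\in H_K$ have component $1_{m_S}+_i(a_{S\sm i})^i$ if $i\in S$, and $1_{m_S}$ otherwise. Then $\exp_i$ is a functor from $i$-edges to $H_K$, and flat squares are sent to commutative squares. For $i\in S$, the functor $\exp_i$ identifies the $i$-edges over $S$ with the arrows $g\in H_S$ such that $g|_i$ is an identity.
\end{lemma}
\begin{proof}
We work on one face. The arrow $\exp_i(m,a)$ has source $m$ and target $m+_i\rho a$. Since composition commutes with $+_i$,
\[
(1_m+_ia^i+_i0)\cdot(1_m+_i1_{\rho a}+_i\bar a^i)=1_m+_ia^i+_i\bar a^i,
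\]
which is functoriality. The inverse in the last statement sends $g$, with source $m$, to $g-_i1_m$.

A flat square commutes on faces missing $i$ or $j$ by \textbf{FS.1}. On any other face, write
\begin{align*}
\exp_i(m,a)&=(1_m+_ia^i)+_j(z_j1_{m|_j}+_iz_ja_0^i),\\
\exp_j(m+_i\rho a,b')&=(1_m+_i1_{\rho a})+_j(b^j+_iw^j).
\end{align*}
Composing term by term gives $(1_m+_ia^i)+_j(b^j+_ig)$, where $g=z_j(a_0^i)\cdot w^j$. Likewise, the other composite is $(1_m+_jb^j)+_i(a^i+_jg')$, where $g'=z_i(b_0^j)\cdot w'^{\,i}$. By~\eqref{eq:sigma-groupoid} we have $g=g'$, so the composites agree by interchange.
\end{proof}

\subsection{The defect cocycle}
Let $I\neq\emptyset$ and $i\in I$. A \textbf{filling} of an $i$-edge $(m,a)$ over $\partial I$ is an element of $A_{I\sm i}(m)$ that restricts to $a$. By~\eqref{eq:exact}, two fillings differ by $\eps_{I\sm i}\alpha$ for a unique $\alpha\in A_o$, where $o=m_\emptyset$.

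Consider a flat square over $\partial I$ in directions $i,j\in I$, with fillings $a,a',b,b'$. The second entry of $\sigma(a_0,b'-_ib)$ and the element $a'-_ja$ both lie over $\rho_jb_0$. Both restrict to $a_0$ on $x_j=0$. By \textbf{FS.2}, they also agree on $x_k=0$ for each $k\in I\sm\{i,j\}$. Hence there is a unique $\delta\in A_o$, the \textbf{defect}, such that
\[
\sigma(a_0,b'-_ib)=\big(b_0,\ (a'-_ja)+\eps_{I\sm i}\delta\big).
\]
It vanishes exactly when \textbf{FS.2} holds at $I$. Suppose that the fillings are changed by $\alpha,\alpha',\beta,\beta'\in A_o$. By Lemmas~\ref{lem:eps}\textbf{[2]} and~\ref{lem:sigma-eps}, the defect changes by the cellular coboundary
\begin{equation}\label{eq:coboundary}
\alpha+\beta'-\alpha'-\beta.
\end{equation}

\begin{proposition}\label{prop:cocycle}
Consider a cube of edges over $\partial I$, in three distinct directions of $I$, whose six squares are flat. For any fillings of its twelve edges, the defects form a cellular $2$-cocycle on the solid cube.
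\end{proposition}
\begin{proof}
By~\eqref{eq:coboundary}, we are free to change the fillings. Five of the squares form a disc, so we may assume that their defects vanish. We must show that the sixth vanishes.

Name the directions $1,2,3$ and suppress the other variables. Let the sixth square be the upper one in the directions $1,2$. Denote the fillings in direction $1$ by $a^{pq}$, where $p,q\in\{0,1\}$ give the position in the directions $2,3$. By \textbf{FS.1}, we have $a^{0q}|_2=a^{1q}|_2$ and $a^{p0}|_3=a^{p1}|_3$. Let $a_0$ be the common restriction of the $a^{pq}$ to $x_2=x_3=0$, and put
\begin{gather*}
a_2=(a^{10}-_2a^{00})|_3,\qquad a_3=(a^{01}-_3a^{00})|_2,\\
a_{23}=(a^{11}-_2a^{01})-_3(a^{10}-_2a^{00}).
\end{gather*}
By interchange, the two subtractions in $a_{23}$ may be taken in either order. Define $b_0,b_1,b_3,b_{13}$ from the edges in direction $2$, and $e_0,e_1,e_2,e_{12}$ from those in direction $3$, in the same way. Flatness over $\partial I$ gives
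\[
\sigma(a_0,b_1)=(b_0,a_2),\qquad\sigma(a_0,e_1)=(e_0,a_3),\qquad\sigma(b_0,e_2)=(e_0,b_3).
\]
Take the equations \textbf{FS.2} at $I$ for the two squares in the directions $1,3$, and subtract them with $-_2$. Do the same with $-_1$ for the directions $2,3$. We obtain
\[
\sigma(a_2,e_{12})=(e_2,a_{23}),\qquad\sigma(b_1,e_{12})=(e_1,b_{13}).
\]
Now evaluate both sides of the Yang--Baxter equation:
\begin{align*}
&(a_0,b_1,e_{12})\overset{\sigma_1}{\longmapsto}(b_0,a_2,e_{12})\overset{\sigma_2}{\longmapsto}(b_0,e_2,a_{23})\overset{\sigma_1}{\longmapsto}(e_0,b_3,a_{23}),\\
&(a_0,b_1,e_{12})\overset{\sigma_2}{\longmapsto}(a_0,e_1,b_{13})\overset{\sigma_1}{\longmapsto}(e_0,a_3,b_{13})\overset{\sigma_2}{\longmapsto}(e_0,\sigma(a_3,b_{13})).
\end{align*}
Therefore $\sigma(a_3,b_{13})=(b_3,a_{23})$. Adding this with $+_3$ to the equation \textbf{FS.2} of the lower square in the directions $1,2$ gives the equation of the upper square.
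\end{proof}

\section{The groupoid of a submersive algebroid}
Throughout this section, $A$ is a submersive involution algebroid in $\E$, and $K$ is a complex with at least one face.

\begin{definition}
The groupoid $G_K$ has objects $M_K$. It is generated by arrows $\exp_i(m,a)$, one for each edge over $K$. The relations say that each $\exp_i$ is a functor and that flat squares commute.
\end{definition}

Restriction to a subcomplex $K'$ defines a functor $G_K\to G_{K'}$. For a non-empty face $\mu$, for $b\in A_{K/\mu}(m)$ and for $i\in\mu$, put
\[
\exp_\mu(m,b)=\exp_i(m,\eps_{\mu\sm i}b).
\]
Here $\eps_{\mu\sm i}b\in A_{K/i}(m)$ has component $\eps_{\mu\sm i}b_{S\sm\mu}$ at each $S\supseteq\mu\sm i$, and is zero elsewhere. By Lemma~\ref{lem:squares}\textbf{[3]}, the arrow $\exp_\mu(m,b)$ does not depend on $i$.

\subsection{The space of grids}
Suppose that the faces of $K$ are subsets of $\{1,\dots,n\}$, and write $[k]=\{0,\dots,k\}$. A \textbf{grid} of size $(k_1,\dots,k_n)$ assigns an element of $M_K$ to each point of $[k_1]\times\dots\times[k_n]$. To each pair of points $\kappa\le\kappa'$ which agree outside the $i$-th coordinate, it assigns an $i$-edge between the corresponding elements. These edges must compose along each line, and all rectangles must be flat.

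Grids form an $n$-fold simplicial set $N(K)$. Its realization is homeomorphic to that of its diagonal, and has one cell $\Delta^{k_1}\times\dots\times\Delta^{k_n}$ for each non-degenerate grid. The $2$-cells are the triangles of $i$-edges and the flat squares. Hence \emph{$G_K$ is the fundamental groupoid of $|N(K)|$ on its set of vertices}. All vertices $m$ of a grid have the same $o=m_\emptyset$, so $N(K)$ is a disjoint union of pieces $N(K)_o$.

Fix $o$ and a non-empty maximal face $I$ of $K$, and put $K'=K\sm\{I\}$. Define an $n$-fold simplicial Abelian group $Q$ as follows. An element of size $(k_1,\dots,k_n)$ labels each point by some $v\in\T_oM$ and each edge by some $\alpha\in A_o$, so that:
\begin{itemize}
\item $\alpha$ vanishes on edges whose direction is not in $I$;
\item $\alpha$ is additive along lines, and its coboundary~\eqref{eq:coboundary} vanishes on every rectangle;
\item along each edge, $v$ increases by $\rho\alpha$.
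\end{itemize}

\begin{lemma}\label{lem:Q}
We have $\pi_2|Q|=0$.
\end{lemma}
\begin{proof}
Let $P$ be the $n$-fold simplicial group of all functions $\psi\colon\prod_{i\in I}[k_i]\to A_o$. Fix all indices except one that belongs to $I$. The resulting simplicial set is the nerve of an indiscrete groupoid on a non-empty set, so it is contractible. By the realization lemma~\cite[Section~IV.1]{GJ}, $|P|$ is contractible.

Consider the homomorphism $\T_oM\times P\to Q$ that sends $(v_0,\psi)$ to the labels $v=v_0+\rho\psi$ and $\alpha=\psi(\kappa')-\psi(\kappa)$. It is surjective, since a $1$-cocycle on a box is a coboundary. Its kernel is the constant group of pairs $(-\rho e,e)$ with $e\in A_o$. It is therefore a fibration with discrete fibre, whose total space has contractible components.
\end{proof}

\begin{proposition}\label{prop:principal}
The group $Q$ acts freely on $N(K)_o$, and its orbits are the non-empty fibres of $N(K)_o\to N(K')_o$. The image of this map is a union of connected components.
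\end{proposition}
\begin{proof}
To extend a grid from $K'$ to $K$, one must choose a component $m_I$ for each vertex and a filling for each edge whose direction $i$ is in $I$. Two such choices differ by unique labels, through
\[
m_I\mapsto m_I\dotplus v,\qquad a_{I\sm i}\mapsto a_{I\sm i}+\eps_{I\sm i}\alpha.
\]
Put $\alpha=0$ on the other edges, and suppose that the first choice is a grid. For $i\in I$,
\[
(m_I\dotplus v)+_i\rho_i(a_{I\sm i}+\eps_{I\sm i}\alpha)=(m_I+_i\rho_ia_{I\sm i})\dotplus(v+\rho\alpha),
\]
while edges in the other directions do not change $m_I$. So the new edges have the correct targets exactly when $v$ increases by $\rho\alpha$. They compose exactly when $\alpha$ is additive. A rectangle stays flat exactly when the coboundary of $\alpha$ vanishes on it. This is~\eqref{eq:coboundary} if both its directions are in $I$, and it is \textbf{FS.1} at $I$ if only one is. The first statement follows.

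For the second, it suffices to extend a grid over $K'$, given an extension of one of its vertices. By \textbf{FS.1}, the restriction of the grid to $\partial I$ is constant in the directions outside $I$. Consider one slice $\prod_{i\in I}[k_i]$, and use Lemma~\ref{lem:extension} to choose a filling of each of its unit edges. By Proposition~\ref{prop:cocycle}, the defects of the unit squares form a cellular $2$-cocycle on a solid box. This cocycle is a coboundary, so we can change the fillings to make all defects vanish.

Fill the longer edges by taking sums, and use the same fillings in all parallel slices. Conditions \textbf{FS.1} and \textbf{FS.2} do not involve the components $m_I$. By the pasting computation of Lemma~\ref{lem:squares}, they now hold on every rectangle. Finally, transport the given component $m_I$ along the edges to all other vertices. By Lemma~\ref{lem:squares}\textbf{[1]}, the result does not depend on the path.
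\end{proof}

\subsection{The structure of the groupoids}
We can now show that the relations of $G_K$ do not collapse the algebroid.

\begin{theorem}\label{thm:structure}
Let $I$ be a non-empty maximal face of $K$, let $m\in M_K$ and let $o=m_\emptyset$. Then $\alpha\mapsto\exp_I(m,\alpha)$ is a bijection from $A_o$ to the set of arrows of $G_K$ with source $m$ that restrict to an identity over $K'=K\sm\{I\}$.
\end{theorem}
\begin{proof}
The quotient map of a free action of a simplicial group is a Kan fibration, and the realization of a Kan fibration is a Serre fibration~\cite[Sections~V.2 and~I.10]{GJ}. Apply this to the diagonals in Proposition~\ref{prop:principal}. It shows that $|N(K)_o|\to|N(K')_o|$ is a fibration, whose non-empty fibres over vertices are copies of $|Q|$.

The space $|N(\{\emptyset\})|$ is discrete. By Lemma~\ref{lem:Q}, the long exact sequence and induction on the number of faces, $\pi_2|N(K)|=0$ for every $K$ and every base point. In particular, this holds for $K'$.

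Let $F$ be the fibre through $m$. Since $\pi_2|N(K')|=0$, the fundamental groupoid of $F$ maps faithfully to that of $|N(K)|$. An arrow with source $m$ comes from $F$ exactly when it restricts to an identity. The non-degenerate edges of $F$ are the $i$-edges $\eps_{I\sm i}\alpha$ with $i\in I$. Their images in $G_K$ are the arrows $\exp_I(-,\alpha)$, and these compose by adding the $\alpha$. This proves surjectivity.

Suppose that $\exp_I(m,\alpha)$ is an identity. By faithfulness, the corresponding edge is a null-homotopic loop in $F$. By the definition of $Q$, the edge labels define a functor from the fundamental groupoid of $F$ to the group $A_o$. Hence $\alpha=0$, which proves injectivity.
\end{proof}

\begin{corollary}\label{cor:structure}
The groupoids $G_K$ have the following properties.
\begin{enumerate}
\item (Lifting) For $K'\subseteq K$, an arrow of $G_{K'}$ extends to $G_K$ with any prescribed extension of its source.
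\item (Gluing) $G_K$ is the limit of the groupoids $G_S$ for $S\in K$.
\item (Kernel) For $i\in S$, the functor $\exp_i$ identifies the $i$-edges over $S$ with the arrows $g\in G_S$ such that $g|_i$ is an identity.
\end{enumerate}
\end{corollary}
\begin{proof}
For \textbf{[1]}, write the arrow as a path of edges and extend them in turn by Lemma~\ref{lem:extension}.

For \textbf{[2]}, by induction it suffices to show that $G_K\to G_{K'}\times_{G_{\partial I}}G_I$ is bijective, where $K'=K\sm\{I\}$ and $I$ is maximal. Take a compatible pair $(g',g_I)$. The two sources glue to some $m\in M_K$. Extend $g'$ to an arrow $g$ with source $m$. By Theorem~\ref{thm:structure} for $K$, the other such extensions are the $g\cdot\exp_I(-,\alpha)$. By the same theorem for $I$, exactly one $\alpha$ gives the restriction $g_I$.

For \textbf{[3]}, we prove the corresponding statement for every complex $K$ between $S\sm i$ and $S$. It is trivial for $K=S\sm i$. Suppose that $K$ arises from $K'$ by adding a face $I$, which contains $i$. Let $g\in G_K$ be an identity over $S\sm i$. By induction, it is an $i$-edge over $K'$, and we extend this edge to an edge $(m,a)$ over $K$. By Theorem~\ref{thm:structure}, $g=\exp_i(m,a+\eps_{I\sm i}\alpha)$ for some $\alpha$. If $\exp_i(m,a)$ is an identity, then $a$ vanishes over $K'$ by induction. So $a=\eps_{I\sm i}\alpha$, and $\alpha=0$ by Theorem~\ref{thm:structure}.
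\end{proof}

\subsection{Change of variables}
For $V\in\W$ with complex $K$, put $G(V)=G_K$. Our next task is to make this functorial in $V$. Call a morphism of $\W$ \textbf{elementary} if it is a restriction $V\to W^S$ to a face, an injection of variables $W^S\to W^{S'}$, a lift $l_{ik}\colon W^S\to W^{S\cup k}$, or a sum $W_2\otimes W^S\to W\otimes W^S$. The following is a form of~\cite[Proposition~9.1]{Leu}.

\begin{lemma}\label{lem:generation}
Let $\mathcal C$ be a class of morphisms of $\W$ which contains the elementary ones and is closed under composition. Suppose that $f\colon V\to V'$ is in $\mathcal C$ whenever its restrictions to all faces of $V'$ are. Then $\mathcal C$ contains every morphism.
\end{lemma}
\begin{proof}
Checking on faces, $\mathcal C$ contains the maps that set some variables to zero. Hence it also contains the maps that identify two variables of one factor $W_n$.

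It suffices to treat $f\colon V\to W^J$. Write the image of each variable as a sum of monomials, with repetitions. Let $\Omega$ be the set of all these occurrences, and let $\mu_\tau\subseteq J$ be the monomial of $\tau\in\Omega$. Let $U$ be the tensor product, over $j\in J$, of the rigs $W_{n_j}$ on the variables $y_{j\tau}$ with $j\in\mu_\tau$. Define $f'\colon V\to U$ by replacing each occurrence $\tau$ with $\prod_{j\in\mu_\tau}y_{j\tau}$.

There is no cancellation over $\N$. So, if two variables of $V$, possibly equal, have product zero, then every monomial in the image of one meets every monomial in the image of the other. Thus $f'$ is a homomorphism. On a face of $U$, the surviving occurrences have disjoint monomials. They therefore come from distinct variables which form a face of $V$. So each restriction of $f'$ is a composite of a restriction, lifts and an injection, and $f'\in\mathcal C$. Finally, $f$ is $f'$ followed by the map $y_{j\tau}\mapsto x_j$, which is in $\mathcal C$.
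\end{proof}

Take $a\in A(V)$ over $m$, and $d\in V$ with $d^2=0$. Then $d=\mu_1+\dots+\mu_r$, where the $\mu_k$ are monomials whose pairwise products vanish. Let $\langle a,d\rangle\in G(V)$ be the composite, starting at $m$, of the arrows
\[
\exp_{\mu_k}(-,a|_{K/\mu_k}),\qquad k=1,\dots,r.
\]
This makes sense because the $k$-th arrow only moves the components at faces containing $\mu_k$, and no such face lies in any of the links $K/\mu_{k'}$. The order does not matter. Indeed, on a face, either one of two given factors is an identity, or their monomials share a variable $j$. In the second case, both factors are $j$-edges, which compose by addition.

\begin{proposition}\label{prop:functorial}
For each $f\colon V\to V'$ there is a unique functor $f_*\colon G(V)\to G(V')$ which equals $M(f)$ on objects and satisfies $f_*\langle a,d\rangle=\langle fa,fd\rangle$. These functors make $G$ a functor from $\W$ to groupoids.
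\end{proposition}
\begin{proof}
By Lemma~\ref{lem:extension}, every generator has the form $\langle a,x_i\rangle$. This gives uniqueness and functoriality. The class of $f$ for which $f_*$ exists is closed under composition and contains the restrictions. If $f_*$ exists after restriction to each face of $V'$, then these functors are compatible by uniqueness, and they glue by Corollary~\ref{cor:structure}.

By Lemma~\ref{lem:generation}, it remains to treat injections, lifts and sums. We define $f_*$ on edges and check the relations. We also check the formula $f_*\exp_\mu(m,b)=\exp_{f\mu}(fm,fb)$, which implies the required one.

If $f$ fixes or merely renames $x_j$, send a $j$-edge $(m,b)$ to $(fm,fb)$. All our operations commute with substitutions in the other variables. So the relations and the formula hold as long as they involve only such directions. This settles the injections.

For $f=l_{ik}$, send an $i$-edge $(m,a)$ to the $i$-edge $(fm,\lambda_ka)$. This respects targets and composition, since $\rho$ is linear and $l_{ik}$ and $\lambda_k$ are additive. In a flat square with directions $i,j$, the equation $\sigma(a_0,w)=(b_0,w')$ becomes
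\[
\sigma(\lambda_ka_0,l_{ik}w)=(z_kb_0,\lambda_kw'),
\]
which holds by \textbf{INV.2}. Since $(fm)|_i=z_k(m|_i)$, we have $\lambda_ka=\eps_ka$. This gives the formula when $i\in\mu$.

Finally, let $f$ be the sum $x_i,x_{i'}\mapsto x_i$. An object is a pair $(m,\bar m)$, which $f$ sends to $m+_i\bar m$. Send an $i$-edge or an $i'$-edge $a$ to the $i$-edge $a$. This respects targets and composition, and it gives the formula when $\mu$ contains $i$ or $i'$. In a flat square with directions $i,i'$, opposite sides are equal, so its image commutes. In a flat square with directions $i,j$, the $j$-edges are pairs $(b,\bar b)$ and $(b',\bar b)$ by \textbf{FS.1}. Since $(b'+_i\bar b)-_i(b+_i\bar b)=b'-_ib$, its image is flat. The directions $i',j$ are symmetric.
\end{proof}

By construction, we have the following identities in $G$:
\begin{equation}\label{eq:rules}
\begin{gathered}
\exp_i(m,a)+_i\exp_i(\bar m,\bar a)=\exp_i(m+_i\bar m,a+\bar a),\\
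l_{ik}\exp_i(m,a)=\exp_i(l_{ik}m,\lambda_ka).
\end{gathered}
\end{equation}
They also hold for the arrows $1_m+_ia^i$ of Lemma~\ref{lem:in-groupoid}, in any groupoid $H$.

\begin{theorem}\label{thm:gamma}
The functor $G$ is an infinitesimal Lie groupoid in $\E$. We denote it by $\Gamma A$.
\end{theorem}
\begin{proof}
Axiom \textbf{WS.1} is the gluing property. By gluing again, it suffices to check the other two axioms for $V=W^S$.

For \textbf{WS.2}, name the two new variables $1,2$. Suppose that $g|_1=z_2g_0$. By \textbf{WS.2} for $M$, the source of $g$ is $\nu m$ for a unique $m$. Extend $g|_2$ to an arrow $\tilde g\in G(V\otimes W_2)$ with source $m$. Then $(\nu\tilde g)^{-1}\cdot g$ is an identity both on $x_1=0$ and on $x_2=0$. By the kernel property, applied twice, it is
\[
\exp_1(\nu m',\eps_2e)=\nu\exp_2(m',e)
\]
for some $e\in A_S$, where $m'$ is the target of $\tilde g$. So $g$ is in the image of $\nu$.

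Since $\nu$ is injective on objects, it is injective on arrows provided that it reflects identities. If $\nu\tilde g$ is an identity, then so is $\tilde g|_2$. Thus $\tilde g=\exp_2(m,e)$, by gluing and the kernel property. Then $\exp_1(\nu m,\eps_2e)$ is an identity, and $e=0$.

For \textbf{WS.3}, let $g\in G_{S\cup i}$ have source $m$, and put $g_0=g|_i$. Extend $g_0$ to an arrow $g'$ with source $-_im$. By the kernel property, $g+_ig'=z_ig_0\cdot\exp_i(-,a)$ for some $a$. By~\eqref{eq:rules}, this has the negative $z_ig_0\cdot\exp_i(-,-a)$. Hence $g$ has a negative.

The source map is formally smooth by the lifting property. The groupoid is infinitesimal because $G(\N)$ has only identity arrows.
\end{proof}

\section{The Lie groupoid--algebroid correspondence}
We first prove Lie's theorems for Weil spaces. The universal property of $\Gamma A$ then carries them to every tangent category.

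\subsection{Lie's theorems for Weil spaces}
For a submersive algebroid $A$ and $a\in A(V)$, put $\eta a=\langle za,x\rangle\in\Gamma A(V\otimes W)$. In named variables, $(\eta a)^i=\exp_i(z_i\pi a,a)$.

\begin{theorem}\label{thm:weil}
Let $A$ be a submersive involution algebroid in $\E$. Then $\eta\colon A\to\Lie(\Gamma A)$ is an isomorphism of involution algebroids. For every groupoid $H$ in $\E$ and every morphism $\varphi\colon A\to\Lie(H)$, there is a unique morphism $\Phi\colon\Gamma A\to H$ with $\eta\,\Lie(\Phi)=\varphi$. If $\varphi$ is injective, so is $\Phi$. If $\varphi$ is invertible, then $\Phi$ is an isomorphism onto $H^{\inf}$.
\end{theorem}
\begin{proof}
The map $\eta$ is natural in $V$ by Proposition~\ref{prop:functorial}. It is bijective by the kernel property and gluing. It preserves the projection and the anchor by definition, and the sum and the lift by~\eqref{eq:rules}. Now suppose that $\sigma(a,w)=(b,w')$. Starting at the constant point $z_iz_j\pi a$, the $i$-edges $z_ja,w'$ and the $j$-edges $z_ib,w$ form a flat square. Its commutativity in $\Gamma A$ reads
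\[
z_j(\eta a)^i\cdot(\eta w)^j=z_i(\eta b)^j\cdot(\eta w')^i.
\]
By~\eqref{eq:sigma-groupoid}, $\eta$ preserves $\sigma$.

The morphism $\varphi$ sends edges to edges and flat squares to flat squares. We also write $\varphi$ for its base map. By Lemma~\ref{lem:in-groupoid}, the formula
\begin{equation}\label{eq:Phi}
\Phi\exp_i(m,a)=\exp_i(\varphi m,\varphi a)
\end{equation}
defines functors $G_K\to H_K$. They commute with restrictions and injections. They commute with lifts and sums because~\eqref{eq:rules} holds on both sides. By Lemma~\ref{lem:generation}, they are natural in $V$. Clearly $\eta\,\Lie(\Phi)=\varphi$. Conversely, \eqref{eq:rules} gives $\exp_i(m,a)=1_m+_i(\eta a)^i$ in $\Gamma A$. So any morphism inducing $\varphi$ satisfies~\eqref{eq:Phi}.

We prove the last two claims on each $G_S$, by induction on $S$. The case $S=\emptyset$ concerns only objects. Suppose that $\varphi$ is injective, so that $\Phi$ is injective on objects. If $\Phi g$ is an identity, then so is $g|_i$, by induction. Thus $g=\exp_i(m,a)$, and $\varphi a=0$ by Lemma~\ref{lem:in-groupoid}. So $g$ is an identity, and $\Phi$ is injective.

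Suppose that $\varphi$ is invertible, and take $h\in H_S^{\inf}$. By induction and lifting, there is an arrow $g$ such that $\Phi g$ and $h$ have the same source and the same restriction to $x_i=0$. By Lemma~\ref{lem:in-groupoid}, $(\Phi g)^{-1}\cdot h$ comes from an $i$-edge. It lies in the image of $\Phi$, and hence so does $h$.
\end{proof}

\subsection{Lie's theorems in an arbitrary tangent category}\label{sec:modules}
The embedding $\X\to\widehat\X$ preserves involution algebroids and differentiable groupoids, and it commutes with $\Lie$. The following theorem therefore applies in particular to the algebroids and groupoids of $\X$.

\begin{theorem}\label{thm:main}
Let $\X$ be a small tangent category with negatives, and let $A$ be an involution algebroid in $\widehat\X$.
\begin{enumerate}
\item (Lie III) $A$ is the algebroid of a Lie groupoid in $\widehat\X$ if and only if it is submersive. In that case, there is an infinitesimal Lie groupoid $\Gamma A$ with $A\cong\Lie(\Gamma A)$.
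\item (Lie II) If $A$ is submersive and $H$ is any groupoid in $\widehat\X$, then $\Lie$ is a bijection from morphisms $\Gamma A\to H$ to morphisms $A\to\Lie(H)$.
\item (Lie I) Under this bijection, a submersive subalgebroid of $\Lie(H)$ integrates to a subgroupoid of $H$.
\item The functor $\Gamma$ is a fully faithful left adjoint to the functor $\Lie$ from Lie groupoids to submersive involution algebroids, and $\Gamma\Lie(H)\cong H^{\inf}$. Hence $\Lie$ is an equivalence between infinitesimal Lie groupoids and submersive involution algebroids.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity in \textbf{[1]} is Lemma~\ref{lem:necessary}. Suppose that $A$ is submersive. Each $A(C)$ is a submersive algebroid in $\E$, and we put $(\Gamma A)(C)=\Gamma(A(C))$. For $u\colon C'\to\T^VC$, we have a morphism of algebroids
\[
A(C)\xrightarrow{\ u^*\ }\T^VA(C')\xrightarrow{\ \T^V\eta\ }\T^V\Lie\big(\Gamma A(C')\big)=\Lie\big(\T^V\Gamma A(C')\big).
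\]
By Theorem~\ref{thm:weil}, it integrates to a unique groupoid morphism $u^*\colon\Gamma A(C)\to\T^V\Gamma A(C')$. The axioms of a tangent module are equations between groupoid morphisms out of $\Gamma A(C)$. They hold after applying $\Lie$, so they hold by uniqueness. Thus $\Gamma A$ is a groupoid in $\widehat\X$, and $\eta$ is an isomorphism of algebroids in $\widehat\X$. By Theorem~\ref{thm:gamma}, $\Gamma A$ is an infinitesimal Lie groupoid.

A morphism $A\to\Lie(H)$ integrates uniquely at each $C$. These components commute with every $u^*$, by the same uniqueness argument. This proves \textbf{[2]}. Statements \textbf{[3]} and \textbf{[4]} now follow from the last two claims of Theorem~\ref{thm:weil}, applied at each $C$.
\end{proof}

Statement \textbf{[2]} is the universal property that defines the Lie realization of~\cite{Mac}. So we have computed the realization in $\widehat\X$ of every submersive algebroid, and its unit is invertible.

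\begin{example}
In smooth manifolds, involution algebroids are Lie algebroids~\cite{Mac}. They are all submersive, since vector bundles admit connections. Thus they all integrate in tangent modules, including those of~\cite{AM}.
\end{example}

\begin{example}
Over the terminal object, every algebroid is submersive. A differential Lie algebra in the sense of~\cite{Lan} gives such an algebroid through the involution $\sigma(a,b+x_ie)=(b,a+x_j(e+[a,b]))$ of~\cite{BM}. In this case, $\Gamma A$ is a group.
\end{example}

\begin{example}
In affine schemes, the bundle defined by the symmetric algebra of a projective module is formally smooth. So the theorem applies to every involution algebroid on such a bundle, over singular bases and in any characteristic. In positive characteristic, $\Gamma A$ should not be confused with a formal groupoid scheme. For instance, the additive and the multiplicative group have isomorphic infinitesimal parts in $\widehat\X$. The finer structures of~\cite{TV,BMN} distinguish their formal groups.
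\end{example}

\subsection{The Frobenius theorem}
Call a differential subbundle $A\subseteq\T M$ \textbf{involutive} if the canonical flip preserves $L\subseteq\T\T M$. Equivalently, $A$ is a subalgebroid of $\T M=\Lie(M\times M)$. This is an internal version of the condition on vector fields considered in~\cite[Definition~5.3]{CL}.

\begin{corollary}\label{cor:frobenius}
Let $A\subseteq\T M$ be an involutive subbundle in $\widehat\X$ whose projection is a submersion. There is a submersion $q\colon M\to M/A$ in $\widehat\X$ whose vertical bundle is $A$. Every morphism out of $M$ whose tangent map kills $A$ factors uniquely through $q$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}\textbf{[3]}, $\Gamma A$ is an equivalence relation on $M$. Let $M/A$ be its quotient, taken at each $C$ and each $V$. The maps $u^*$ descend to the quotient. We check that its values are Weil spaces.

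For \textbf{WS.1}, the lifting property lets us represent compatible classes by compatible elements, which gives surjectivity. Equivalences on the faces glue, which gives injectivity. For \textbf{WS.2}, take a class whose restriction to $x_1=0$ comes from $V$. By lifting, it has a representative with the same property, so it is in the image of $\nu$. If $g\colon\nu m\to\nu m'$ is an arrow, then $g|_1$ and $z_2(g|_1|_2)$ are parallel, hence equal. By \textbf{WS.2} for $\Gamma A$, the arrow $g$ comes from an arrow $m\to m'$. Axiom \textbf{WS.3} passes to quotients.

The map $q$ is a submersion by lifting. An element $m\in M_S$ is vertical in the variable $i$ exactly when there is an arrow $z_i(m|_i)\to m$. Such an arrow restricts to an identity on $x_i=0$. By the kernel property, it exists exactly when $m$ belongs to $A$. Finally, a morphism that kills $A$ takes the same value at both ends of each edge, so it factors through $q$.
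\end{proof}

\section{The failure of Lie's theorems in algebraic geometry}
An algebroid which is not submersive may still come from a groupoid which is not a Lie groupoid. For example, $\T M=\Lie(M\times M)$ for every $M$. We do not classify these cases. We show that Lie's theorems do not extend to all algebroids, even when all groupoids are allowed.

Let $R$ be a non-zero commutative ring in which $6$ is invertible. Let $\Aff_R$ be the tangent category of finitely presented affine $R$-schemes. We describe a scheme $X$ by its points in $R$-algebras $B$, so that $\T^VX(B)=X(B\otimes V)$.

\subsection{An algebroid with an infinitesimal period}
Let $M$ be affine space with coordinates $m=(y,r)$, where $y=(y_1,y_2,y_3)$ and $r=(r_1,r_2,r_3)$. All derivatives below are taken in $y$, and $m+u$ means $(y+u,r)$. Put
\[
f_k=y_k(y_k-r_k),\qquad f=f_1f_2f_3,\qquad P=\tfrac23y_1^3-\tfrac12r_1y_1^2,\qquad\omega=Pf_2f_3\,\dd y_2\wedge\dd y_3.
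\]
The function $f$ vanishes on the surface of the box with sides $r_1,r_2,r_3$. Since $\partial P/\partial y_1=y_1\,\partial f_1/\partial y_1$, we have
\begin{equation}\label{eq:closed}
\dd\omega=\dd f\wedge y_1\,\dd y_2\wedge\dd y_3.
\end{equation}
Define a differential bundle over $M$, linear in $(u,t)$, by
\[
A(B)=\{(m,u,t)\in M(B)\times B^3\times B:\dd f_m(u)=0\},\qquad\rho_i(m,u,t)=m+x_iu.
\]
Define $\sigma$ by
\begin{multline}\label{eq:example-sigma}
\sigma\big((m,u,t),\ (m+x_iu,\ v+x_i\dot v,\ t'+x_i\dot t)\big)\\
=\big((m,v,t'),\ (m+x_jv,\ u+x_j\dot v,\ t+x_j(\dot t+\omega_m(u,v)))\big).
\end{multline}
Thus $A$ is the central extension of $\ker\dd f$ by the form $\omega$.

\begin{lemma}
These data define an involution algebroid in $\Aff_R$.
\end{lemma}
\begin{proof}
The equations of $L$ are $\dd f(u)=\dd f(v)=0$ and $D^2f(u,v)+\dd f(\dot v)=0$. They are symmetric in $u$ and $v$, so $\sigma$ is well defined. It is an involution because $\omega$ is alternating. It is linear in $(u,t,\dot v,\dot t)$ for fixed $(m,v,t')$, which is \textbf{INV.2}. Axioms \textbf{INV.3} and \textbf{INV.4} can be read off from~\eqref{eq:example-sigma}.

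An element of $L_2$ consists of a point $m$ and of coefficients $(u_J,t_J)$ for the non-empty subsets $J\subseteq\{1,2,3\}$, with $\dd f(u_k)=0$ for $k=1,2,3$. Both sides of \textbf{INV.5} reverse the order of the variables. Both fix all $u_J$ and all $t_k$, and both add $\omega(u_i,u_j)$ to $t_{ij}$ for $i<j$. Only $\sigma_2$ changes $t_{123}$. When the variables are in the order $i,j,k$, it adds
\[
\gamma_{ijk}=(D_{u_i}\omega)(u_j,u_k)+\omega(u_{ij},u_k)+\omega(u_j,u_{ik}).
\]
So $\sigma_1\sigma_2\sigma_1$ adds $\gamma_{213}$, while $\sigma_2\sigma_1\sigma_2$ adds $\gamma_{123}+\gamma_{312}$. The difference is $\dd\omega(u_1,u_2,u_3)$, which vanishes by~\eqref{eq:closed}.
\end{proof}

Let $\zeta=(0,0,1)\in A(R)$ be the central vector at the origin.

\begin{theorem}\label{thm:counterexample}
Let $F\colon\Aff_R\to\Y$ be a strong tangent morphism that preserves finite limits, and let $H$ be a differentiable groupoid in $\Y$. Every morphism of algebroids $FA\to\Lie(H)$ sends $F\zeta$ to zero. In particular, if $F$ is faithful, then $FA$ is not the algebroid of a groupoid in $\Y$, nor a subalgebroid of one.
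\end{theorem}
\begin{proof}
Let $*$ be the terminal scheme. Sending $Y$ to $V\mapsto\Y(F{*},\T^VY)$ is a strong tangent morphism $\Y\to\E$ that preserves tangent limits. The functor $F$ maps the Weil space $V\mapsto A(R\otimes V)$ to the image of $FA$, compatibly with the algebroid structures. So we may regard $A$ as this Weil space. We must then prove that $\varphi\zeta=0$ for every morphism $\varphi\colon A\to\Lie(H)$ in $\E$.

Let $S$ index nine variables $x_{k1},x_{k2},x_{k3}$, for $k=1,2,3$. For $\kappa\in\{0,1,2,3\}^3$, define $m(\kappa)\in M_S$ by
\[
r_k=x_{k1}+x_{k2}+x_{k3},\qquad y_k=x_{k1}+\dots+x_{k\kappa_k}.
\]
Divide the surface of the cube $[0,3]^3$ into $54$ unit squares, and let $e_1,e_2,e_3$ be the standard basis. To a unit segment of this surface from $\kappa$ to $\kappa+e_k$, assign the variable $i=(k,\kappa_k+1)$ and the element
\[
\big(m(\kappa)|_i,\ e_k,\ 0\big)\in A_{S\sm i}.
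\]
This does belong to $A$. Indeed, there is some $k'\ne k$ with $\kappa_{k'}\in\{0,3\}$. Then $f_{k'}$ vanishes at $m(\kappa)$, and so does $\partial f/\partial y_k$. We have obtained an $i$-edge from $m(\kappa)$ to $m(\kappa+e_k)$.

Consider a unit square with lowest corner $\kappa$, directions $k<k'$ and variables $i,j$. By~\eqref{eq:example-sigma}, it becomes flat when the last coordinate of its edge $a'$ is changed from $0$ to
\[
x_j\,\omega_{m(\kappa)|_i|_j}(e_k,e_{k'}).
\]
This correction vanishes unless $(k,k')=(2,3)$ and $\kappa_1=3$. On that side of the cube, $P=r_1^3/6=x_{11}x_{12}x_{13}$. The restriction of $f_k$ to $x_{k,\kappa_k+1}=0$ vanishes for $\kappa_k=0$ and for $\kappa_k=2$, and it equals $-x_{k1}x_{k3}$ for $\kappa_k=1$. Hence $53$ of the squares are flat. For the last one, at $\kappa=(3,1,1)$, the correction is the product of all the variables except $x_i$. That square becomes flat when $a'$ is replaced by $a'+\eps_{S\sm i}\zeta$.

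Now send every edge to $H_S$, using $\varphi$ and Lemma~\ref{lem:in-groupoid}. The $53$ flat squares commute. They form a disc whose boundary is the boundary of the last square, so the last square commutes as well. Its corrected version also commutes, since it is flat. Writing $m'$ for the source of $a'$, we conclude that
\[
\exp_i(\varphi m',\varphi a')=\exp_i(\varphi m',\varphi a'+\eps_{S\sm i}\varphi\zeta).
\]
Both $\exp_i$ and $\eps_{S\sm i}$ are injective, so $\varphi\zeta=0$.
\end{proof}

\subsection{The second theorem and the Frobenius theorem}
We conclude by lowering the dimension. Let $M$ have coordinates $(y_1,y_2,r_1,r_2)$, and put $f=f_1f_2$ and $\theta=Pf_2\,\dd y_2$. Then $\dd\theta=\dd f\wedge y_1\,\dd y_2$. Let $H\subseteq M\times M$ be the equivalence relation of pairs with the same $r$ and the same value of $f$. Its algebroid is $\ker\dd f$.

The linear map $(m,u)\mapsto\theta_m(u)$ goes from $\Lie(H)$ to the algebroid of the additive group $\mathbb G_a$. It commutes with the involutions provided that $(D_u\theta)(v)=(D_v\theta)(u)$ for $u,v\in\ker\dd f$. This holds because $\dd\theta$ vanishes on such pairs.

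\begin{proposition}\label{prop:lie2-fails}
In tangent modules over $\Aff_R$, the morphism $\theta\colon\Lie(H)\to\Lie(\mathbb G_a)$ is not induced by any morphism $H^{\inf}\to\mathbb G_a$. Thus $\Lie$ is not full on infinitesimal groupoids.
\end{proposition}
\begin{proof}
Evaluate at the terminal scheme. As in the previous proof, use six variables to turn the boundary of $[0,3]^2$ into a loop of twelve edges. Their composite is an identity in $H^{\inf}$, since $H$ is an equivalence relation. A morphism inducing $\theta$ sends the $i$-edge at $m$ with vector $e_k$ to $x_i\,\theta_{m|_i}(e_k)$. This vanishes on every edge except the one from $(3,1)$ to $(3,2)$. There it is minus the product of all six variables, which is not zero.
\end{proof}

\begin{remark}
The same loop shows that Corollary~\ref{cor:frobenius} needs its hypothesis. Add a coordinate $t$ to $M$. The equations $\dd r=0$, $\dd f=0$ and $\dd t=\theta$ define an involutive subbundle of $\T(M\times\mathbb G_a)$. The loop lifts to a path of edges of this subbundle, from a point $m$ to $m\dotplus(-\partial_t)$. So every morphism whose tangent map kills the subbundle also kills $\partial_t$ at the origin. That vector does not belong to the subbundle, which is therefore not the vertical bundle of any morphism.
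\end{remark}

\end{document}
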